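\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand\oo{\mathcal O}
\newcommand\PP{\mathbb P}
\newcommand\CC{\mathbb C}
\newcommand\HH{\mathbb H}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\rk{\operatorname{rk}}
\newcommand\Sg{\mathfrak S}
\newcommand\w{{\textstyle\bigwedge}}

\title{A secant criterion for the syzygies of projected canonical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an isomorphic projection of a general canonical curve of genus $g\geq 3p+8$ from a point satisfies property $N_{2,p}$ if and only if the point does not lie in the span of a divisor of degree $p+2$. In this range, the result is the analogue of the Green--Lazarsfeld secant conjecture for non-complete canonical series of codimension one. We also obtain a sufficient condition for centers of any dimension.
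\end{abstract}
\maketitle

\section{Introduction}\label{intro}

A projective variety satisfies property $N_{2,p}$ if its homogeneous ideal is generated by quadrics and the first $p-1$ modules of syzygies among them are generated by linear relations. We regard $N_{2,0}$ as the empty condition. The largest $p$ for which $N_{2,p}$ holds is called the Green--Lazarsfeld index.

Let $C\subset\PP^{g-1}$ be a smooth complex canonical curve of genus $g$. We denote by $\Sigma_s$ the union of the spans of its effective divisors of degree $s$, so that
$$C=\Sigma_1\subset\Sigma_2\subset\Sigma_3\subset\cdots,$$
and by $\rk(v)$ the least $s$ such that $v\in\Sigma_s$. If $\rk(v)\geq3$, projecting from $v$ gives a curve $C_v\subset\PP^{g-2}$ which is isomorphic to $C$ and is not linearly normal. When $v\in\Sigma_{p+2}$, this curve has a $(p+2)$-secant $p$-plane, and hence does not satisfy $N_{2,p}$ (cf. \cite{EGHP}). The secant conjecture of Green and Lazarsfeld \cite{GL} predicts that, for complete linear series of suitable degree, such planes are the only obstruction. The corresponding problem for projections is the following:

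\begin{quest}\label{question}
For which centers $v$ does $C_v$ satisfy $N_{2,p}$? Is it enough that $v\notin\Sigma_{p+2}$?
\end{quest}

The question has been studied for $p=1$ by Li. For a general curve of genus $g\geq8$ and a general point $v$, the curve $C_v$ is cut out by quadrics set-theoretically \cite{Li1}, and in fact ideal-theoretically \cite[Thm. 1.1]{Li2}. Moreover, \cite[Thm. 1.2]{Li2} describes the centers for which quadric generation fails as the degeneracy locus of a matrix of linear forms of size $g^2\times (g-1)(g-3)(g-5)/3$, without identifying this locus geometrically. We answer Question \ref{question} for every $p$ and every center, as soon as the genus exceeds a linear bound in $p$.

\begin{thm}\label{main}
Let $p\geq1$, and let $C$ be a smooth curve of genus $g\geq 3p+8$ such that $W^1_{g-p-3}(C)$ has the expected dimension, for instance a general curve. For every point $v\notin\Sigma_2$, the curve $C_v$ satisfies $N_{2,p}$ if and only if $v\notin\Sigma_{p+2}$.

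In particular, if $C$ is general and $3\leq\rk(v)\leq (g+1)/3$, then the Green--Lazarsfeld index of $C_v$ equals $\rk(v)-3$.
\end{thm}

Thus, for $g\geq11$, Li's degeneracy locus coincides with $\Sigma_3$ away from $\Sigma_2$.

Let us recall what is known about syzygies of non-complete linear series in other situations. Their study goes back to Birkenhake \cite{Bi}. Kwak and Park \cite{KP} and Ahn and Kwak \cite{AK} showed that linear syzygies of a variety control the higher normality of its projections and the degrees of their equations; these results allow cubic equations. The index of a projected rational normal curve was expressed in terms of the rank of the center by Park \cite{Pa}. We refer to \cite{HP} for elliptic normal curves, and to \cite{LP} for general projections of curves of large degree. All these curves are nonspecial. For the complete canonical series, the index of a general curve was computed by Voisin \cite{V1,V2}, and Aprodu \cite{Ap} extended her theorem to curves whose varieties of pencils are not too large. Our hypothesis on $C$ is of the same type as his.

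Recall that a subspace $W\subset H^0(C,\omega_C)$ is $k$-very ample if it surjects onto $H^0(\omega_C|_D)$ for every effective divisor $D$ of degree $k+1$. We deduce Theorem \ref{main} from a statement that holds in any codimension:

\begin{thm}\label{general}
Let $p\geq0$ and $e\geq1$, and set $m=p+2e+1$. Let $C$ be a smooth curve of genus $g$ such that
\begin{equation}\label{hyp}
g\geq 3m-1\qquad\text{and}\qquad\dim W^1_{g-m}(C)\leq g-2m-2.
\end{equation}
If $W\subset H^0(C,\omega_C)$ is a $(p+e)$-very ample subspace of codimension $e$, then $\Sym^kW\to H^0(C,\omega_C^{k})$ is surjective for all $k\geq2$, and the curve $C\subset\PP(W^\vee)$ satisfies $N_{2,p}$.
\end{thm}

The theorem applies to a general subspace of codimension $e$ on a general curve of genus $g\geq3p+6e+2$. It also applies to general $k$-gonal curves with $k\geq m+2$ (cf. Remark \ref{gonal}).

We follow Voisin \cite{V1} and Ein--Lazarsfeld \cite{EL} in computing syzygies on the symmetric products $C_a$. The incidence divisor in $C_a\times C_b$ was used to study secant varieties in \cite{CKP}. Its two projections, together with the exact sequence \eqref{les} below, were used by Truong \cite[\S2.4]{Tr} for paracanonical curves. The difficulty in the canonical case is that, since $H^1(C,\omega_C)\neq0$, the relevant higher cohomology groups on $C_a$ do not vanish. After the preliminaries of Section \ref{due}, we compute them in Section \ref{tre}: in low degree they are the pieces of an explicit bigraded algebra $A$, which has a symmetry exchanging the two degrees. In Section \ref{quattro} we show that a center avoiding the secant varieties gives exact multiplication operators on $A$. Each vector of the center acts in two ways, and comparing the two actions proves Theorem \ref{general}.

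We do not claim that our bounds are optimal. A linear bound on the genus is necessary, because the criterion of Theorem \ref{main} fails for $g=2p+5$ (cf. Remark \ref{bound}). We leave open whether it holds for $2p+6\leq g\leq3p+7$; for $p=1$ and a general center, this range is covered by \cite{Li2}.

\section{Symmetric products and the incidence divisor}\label{due}

We set $V=H^0(C,\omega_C)$ and $H=V^\vee=H^1(C,\oo_C)$, and fix a generator $\det$ of $\w^gV$. For an effective divisor $D$, let $\langle D\rangle\subset H$ be the annihilator of $H^0(\omega_C(-D))$. The variety $C_0$ is a point, and $C^1_a\subset C_a$ is the locus of divisors with $h^0\geq2$. By \cite{Ma},
$$H^0(C_a,\omega_{C_a})=\w^aV,\qquad H^q(C_a,\oo)=\w^qH\quad\text{for }q\leq a.$$
The class $v_1\wedge\cdots\wedge v_q$ pulls back to $\sum v_1(x_{i_1})\cup\cdots\cup v_q(x_{i_q})$ on $C^a$, where the sum is over distinct indices. We always identify the cohomology of a vector bundle on $C_a$ with the $\Sg_a$-invariant cohomology of its pullback to $C^a$.

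We first record the consequences of \eqref{hyp} that will be used.

\begin{lem}\label{codim}
Assume \eqref{hyp} with $m\geq3$. Then $C$ has gonality at least $m+2$, and $C^1_{g-k}$ has codimension at least $k+1$ in $C_{g-k}$ for $1\leq k\leq m$.
\end{lem}
\begin{proof}
Adding base points to a $g^1_{m+1}$ would give $\dim W^1_{g-m}\geq g-2m-1$; this proves the first claim.

By \cite{FHL}, if $\dim W^1_d\geq2$, then $W^1_{d-1}$ is non-empty of dimension at least $\dim W^1_d-2$. Hence $\dim W^1_{g-k}\leq g-2k-2$ for $1\leq k\leq m$. Set $d=g-k$. For $r\geq1$ the variety $W^1_d$ contains a translate of $W^r_d+W_{r-1}$. Since $C$ generates its Jacobian, we get $\dim W^r_d+r-1\leq\dim W^1_d$ whenever $W^r_d\neq\emptyset$. Therefore $\dim C^1_d\leq\dim W^1_d+1\leq d-k-1$.
\end{proof}

\begin{rem}\label{gonal}
The number $g-2m-2$ is the expected dimension of $W^1_{g-m}$. For a general $k$-gonal curve and $d\leq g-1$ one has $\dim W^1_d\leq\max\{2d-g-2,\,d-k\}$, cf. \cite{Pf}. Such a curve thus satisfies the second inequality in \eqref{hyp} if $k\geq m+2$.
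\end{rem}

The differential of the Abel--Jacobi map is a complex
$$N_a=[\,T_{C_a}\longrightarrow H\otimes\oo_{C_a}\,],$$
which we place in degrees $0$ and $1$. Its image at $D$ is $\langle D\rangle$. On $U_a=C_a\setminus C^1_a$ it is injective on fibers, and its cokernel $Q_a$ is a vector bundle of rank $g-a$ with determinant $\omega_{C_a}$. The symmetric power
$$\Sym^bN_a=[\,\Sym^bT_{C_a}\to\Sym^{b-1}T_{C_a}\otimes H\to\cdots\to\w^bH\otimes\oo\,]$$
lies in degrees $0,\dots,b$, and is quasi-isomorphic to $\w^bQ_a[-b]$ on $U_a$. We define
$$E^{q,b}(a)=\HH^{q+b}(C_a,\Sym^bN_a).$$
If $a$ is smaller than the gonality, then $U_a=C_a$ and $E^{q,b}(a)=H^q(C_a,\w^bQ_a)$. In this case $Q_a$ is the normal bundle of $W_a$ in $\mathrm{Pic}^a(C)$.

Let $\mathcal D\subset C_a\times C$ be the universal divisor, and let $R_a$ be the derived direct image of $\oo(\mathcal D)$ on $C_a$. It is represented by a two-term complex of vector bundles, which contains the subbundle $\oo$ generated by the canonical section. The sequence $0\to\oo\to\oo(\mathcal D)\to\oo_{\mathcal D}(\mathcal D)\to0$ shows that $R_a/\oo\simeq N_a$, cf. \cite[Ch. IV, \S2]{ACGH}. Multiplication by the canonical section therefore gives a distinguished triangle
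\begin{equation}\label{triangle}
\Sym^{b-1}R_a\longrightarrow\Sym^bR_a\longrightarrow\Sym^bN_a.
\end{equation}
Let $I\subset C_a\times C_b$ be the incidence divisor, whose pullback to $C^a\times C^b$ is $\sum_{i,j}\{x_i=y_j\}$. By the K\"unneth formula, $\Sym^bR_a$ is the derived direct image of $\oo(I)$ on $C_a$.

\begin{lem}\label{monotone}
If $b\geq1$ is smaller than the gonality of $C$ and $a>q+b$, then $\dim E^{q,b}(a-1)\leq\dim E^{q,b}(a)$.
\end{lem}
\begin{proof}
Let $F(a,b)$ be the $\Sg_a\times\Sg_b$-invariant part of the Dolbeault complex of $\oo(\sum\{x_i=y_j\})$ on $C^a\times C^b$. We view this line bundle as a sheaf of meromorphic functions. Adding a variable and averaging over the symmetric group gives a commutative square of complexes
$$\begin{array}{ccc}
F(a-1,b-1)&\longrightarrow&F(a-1,b)\\
\downarrow&&\downarrow\\
F(a,b-1)&\longrightarrow&F(a,b).
\end{array}$$
The rows compute the first map in \eqref{triangle}. Hence the total complex $T$ of the square is the cone of a map
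$$R\Gamma(C_{a-1},\Sym^bN_{a-1})\longrightarrow R\Gamma(C_a,\Sym^bN_a).$$
Using the columns instead, $T$ is also the cone of a map
$$R\Gamma(C_{b-1},\w^aQ_{b-1})[-a]\longrightarrow R\Gamma(C_b,\w^aQ_b)[-a].$$
The second description shows that $H^i(T)=0$ for $i<a-1$. The first map is thus injective on cohomology in degrees less than $a$.
\end{proof}

We now pass to the dual groups, on which a larger symmetric group acts. Let $n\leq g$, let $\rho:C^n\to C_n$ be the quotient map, and set $Y^q_n=H^q(C^n,\rho^*\omega_{C_n})$. For $a+l=n$, let $\Sg_a\times\Sg_l$ permute the first $a$ and the last $l$ coordinates. Since $I$ is the ramification divisor of the addition map $C_a\times C_l\to C_n$, we have
$$Y^q(a,l):=(Y^q_n)^{\Sg_a\times\Sg_l}=H^q\bigl(C_a\times C_l,\omega_{C_a\times C_l}(-I)\bigr).$$
We set $Y^q(a,l)=0$ if $l<0$. By relative duality, the derived direct image of $\omega_{C_a\times C_l}(-I)$ on $C_a$ is $\omega_{C_a}\otimes(\Sym^lR_a)^\vee[-l]$. Dualizing \eqref{triangle}, we obtain a long exact sequence
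\begin{equation}\label{les}
\cdots\to B^q(a,l)\xrightarrow{\ \kappa\ }Y^q(a,l)\xrightarrow{\ \partial\ }Y^{q-1}(a,l-1)\to B^{q+1}(a,l)\to\cdots,
\end{equation}
where
$$B^q(a,l)=\HH^q\bigl(C_a,\omega_{C_a}\otimes(\Sym^lN_a)^\vee[-l]\bigr).$$
The complex in this formula lies in degrees $0,\dots,l$. On $U_a$ it is a resolution of
\begin{equation}\label{iso}
\omega_{C_a}\otimes\w^lQ_a^\vee\simeq\w^bQ_a,\qquad b=g-n.
\end{equation}
The map $\partial$ is the Serre dual of adding a variable and averaging. Up to a non-zero constant, it is thus given by integrating forms on $C^n$ over the last factor.

For $\xi\in\w^qH$, let $\xi'$ and $\xi''$ be the classes in $H^q(C_a\times C_l,\oo)$ pulled back from the first and the second factor. We define
$$P^q(a,l)=\bigl\langle\,\phi\cup\xi'\ :\ \phi\in\w^nV=H^0(\omega_{C_n}),\ \xi\in\w^qH\,\bigr\rangle\subset Y^q(a,l).$$
These classes have no antiholomorphic part in the last $l$ variables, so that $P^q(a,l)\subset\ker\partial=\operatorname{Im}\kappa$.

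\begin{lem}\label{onto}
Assume that the kernel of $\partial$ on $Y^{q-i}(a,l-i)$ equals $P^{q-i}(a,l-i)$ for $1\leq i\leq\min\{q,l\}$. Then $\partial:Y^q(a,l)\to Y^{q-1}(a,l-1)$ is surjective.
\end{lem}
\begin{proof}
Let $1\leq i\leq\min\{q,l\}$, and take $\phi\in\w^nV$, $\xi\in\w^{q-i}H$ and $\eta\in\w^iH$. Integrating over the last $i$ variables, one finds that $\partial^i(\phi\cup\xi'\cup\eta'')$ is a non-zero multiple of $(\iota_\eta\phi)\cup\xi'$, where $\iota$ denotes contraction. As $n\leq g$, the elements $\iota_\eta\phi$ span $\w^{n-i}V$. Hence
$$P^{q-i}(a,l-i)\subset\partial^i\,Y^q(a,l).$$
Now let $y\in Y^{q-1}(a,l-1)$ satisfy $\partial^iy=0$; this always holds for $i=\min\{q,l\}$. By assumption $\partial^{i-1}y\in P^{q-i}(a,l-i)$, and so there is an $x\in Y^q(a,l)$ with $\partial^{i-1}(y-\partial x)=0$. We conclude by descending induction on $i$.
\end{proof}

\begin{lem}\label{lefschetz}
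Fix $n$ and $q$. Then:
\begin{itemize}
\item[(i)] $\dim Y^q(a,n-a)=\dim Y^q(n-a,a)$;
\item[(ii)] if $c\leq a\leq n-c$, averaging over $\Sg_a\times\Sg_{n-a}$ defines an injection $Y^q(c,n-c)\to Y^q(a,n-a)$;
\item[(iii)] if moreover $q\leq c$, this injection maps $P^q(c,n-c)$ onto $P^q(a,n-a)$.
\end{itemize}
\end{lem}
\begin{proof}
The spaces $Y^q(a,n-a)$ are the weight spaces of the finite-dimensional $\mathfrak{sl}_2$-module $(Y^q_n\otimes(\CC^2)^{\otimes n})^{\Sg_n}$. Up to non-zero constants, the averaging maps are the powers of the raising operator. This gives (i) and (ii). For (iii), observe that $\phi$ is $\Sg_n$-invariant, and that the $\Sg_a$-average of the class $\xi$ on $C_c$ is a non-zero multiple of the class $\xi$ on $C_a$.
\end{proof}

\section{Cohomology of the normal bundle of $W_a$}\label{tre}

Let $H'$ and $H''$ be two copies of $H$, of bidegrees $(1,0)$ and $(0,1)$, and let $\widehat C\subset H$ be the cone over the canonical curve. We consider the bigraded algebra
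$$A=\bigoplus_{a,b\geq0}A_{a,b}=\w(H'\oplus H'')\big/\bigl(z'\wedge z''\ :\ z\in\widehat C\bigr).$$
Exchanging $H'$ and $H''$ defines an automorphism of $A$.

Let $a$ be smaller than the gonality of $C$. Every $\zeta\in\w^bH$ defines a section of $\w^bQ_a$, so that for $q\leq a$ the cup product gives a map
$$\tau:\w^qH\otimes\w^bH\longrightarrow H^q(C_a,\w^bQ_a).$$

\begin{lem}\label{top}
For $q=a$, the map $\tau$ induces an isomorphism $A_{a,b}\simeq H^a(C_a,\w^bQ_a)$.
\end{lem}
\begin{proof}
The transpose of $\tau$ is the inclusion
$$H^0(C_a,\omega_{C_a}\otimes\w^bQ_a^\vee)\subset H^0(C_a,\omega_{C_a})\otimes\w^bV=\w^aV\otimes\w^bV.$$
A tensor $\gamma$ belongs to this subspace if and only if, for general $z_1,\dots,z_a\in\widehat C$, the element $\gamma(z_1\wedge\cdots\wedge z_a,-)\in\w^bV$ is killed by contraction with each $z_i$. Since $\widehat C$ spans $H$, this means that $\gamma(z\wedge\xi,z\wedge\zeta)=0$ for all $z\in\widehat C$ and all $\xi,\zeta$, that is, $\gamma\in A_{a,b}^\vee$.
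\end{proof}

On $C^a$ there is a surjection between the pullbacks of $Q_{a-1}$ and $Q_a$, with fibers $H/\langle x_1+\cdots+x_{a-1}\rangle\to H/\langle x_1+\cdots+x_a\rangle$. Applying it and averaging over $\Sg_a$, we obtain a trace map
$$t:H^q(C_{a-1},\w^bQ_{a-1})\longrightarrow H^q(C_a,\w^bQ_a).$$
For $q<a$ it satisfies
\begin{equation}\label{tautrace}
t\circ\tau=\tfrac{a-q}{a}\,\tau.
\end{equation}
By Lemma \ref{top}, it follows that $\tau$ factors through $A_{q,b}$ for all $q\leq a$.

In this section we prove the following theorem. Its case $q=0$, $a=1$ is the vanishing predicted by Green's conjecture, which is known under our hypotheses by \cite{Ap}.

\begin{thm}\label{cohomology}
Assume \eqref{hyp} with $m\geq3$. Then:
\begin{itemize}
\item[(i)] for $q\leq a\leq m$ and $q+b\leq m$, the map $\tau$ induces an isomorphism $A_{q,b}\simeq H^q(C_a,\w^bQ_a)$;
\item[(ii)] for $q<a\leq m-1$, the map $t:H^q(C_{a-1},\w^bQ_{a-1})\to H^q(C_a,\w^bQ_a)$ is bijective if $q+b\leq m$, and injective if $q+b=m+1$.
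\end{itemize}
\end{thm}

The main step is the corresponding statement for the groups in \eqref{les}.

\begin{prop}\label{induction}
Assume \eqref{hyp} with $m\geq3$. Let $q\geq0$ and $b\geq1$ satisfy $k:=q+b\leq m$, and set $n=g-b$. Suppose that one of the following holds:
$$q\leq a\leq m;\qquad a=g-k;\qquad a=g-k-1\ \text{ and }\ k<m.$$
Then $\kappa$ maps $B^q(a,n-a)$ isomorphically onto $P^q(a,n-a)$, and both spaces have the dimension of $A_{q,b}$.
\end{prop}
\begin{proof}
We use induction on $k$ and, for fixed $k$, on $q$. We write $l=n-a$ and $\beta(a)=\dim B^q(a,l)$. Note that $l\geq q$ in all three cases.

\smallskip
\noindent{\em STEP 1: Splitting the sequence \eqref{les}.}

Let $q\leq a\leq m$ or $a=g-k$. The statement is known for this value of $a$ and the pairs $(q-i,b+i)$ with $1\leq i\leq q$. It is also known for this value of $a$ and the pairs $(q-1-i,b+i)$ with $1\leq i\leq q-1$: their sum is $k-1$, and the value $a=g-k$ falls under the third case for them. By Lemma \ref{onto}, the maps
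$$Y^{q-i}(a,l-i)\to Y^{q-i-1}(a,l-i-1)\ \ (0\leq i\leq q),\qquad Y^{q-1}(a,l)\to Y^{q-2}(a,l-1)$$
are all surjective. Hence $\kappa$ is injective on $B^q(a,l)$, and
\begin{equation}\label{count}
\dim Y^q(a,l)=\beta(a)+\sum_{i=1}^q\dim A_{q-i,b+i}.
\end{equation}
The last sum does not depend on $a$.

\smallskip
\noindent{\em STEP 2: Computing $\beta(a)$.}

For $a\leq m$, Lemma \ref{codim} and \eqref{iso} give $B^q(a,l)=H^q(C_a,\w^bQ_a)=E^{q,b}(a)$. In particular, $\beta(q)=\dim A_{q,b}$ by Lemma \ref{top}. Since $n\geq g-m\geq2m-1$ and $n-(g-k)=q$, Lemma \ref{lefschetz}(i)--(ii) and \eqref{count} yield
\begin{equation}\label{chain1}
\beta(g-k)=\beta(q)\leq\beta(q+1)\leq\cdots\leq\beta(m).
\end{equation}
On the other hand, Lemma \ref{monotone} yields
\begin{equation}\label{chain2}
\beta(m)=\dim E^{q,b}(m)\leq\dim E^{q,b}(m+1)\leq\cdots\leq\dim E^{q,b}(g-k).
\end{equation}

We compare the two ends by restricting to $U_a$. Recall that, if $Z$ has codimension at least $c$ in a smooth variety, a complex of vector bundles in non-negative degrees has no hypercohomology with support in $Z$ in degrees less than $c$. For $a=g-k$, the locus $C^1_a$ has codimension at least $k+1\geq q+2$ by Lemma \ref{codim}. Therefore the first of the restriction maps
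$$E^{q,b}(a)\longrightarrow H^q(U_a,\w^bQ_a)\longleftarrow B^q(a,l)$$
is injective and the second is bijective. Thus $\dim E^{q,b}(g-k)\leq\beta(g-k)$, and all the terms in \eqref{chain1} and \eqref{chain2} are equal to $\dim A_{q,b}$.

If $k<m$ and $a=g-k-1$, the codimension of $C^1_a$ is at least $k+2$, so both restriction maps are bijective. As $m\leq a\leq g-k$, we again get $\beta(a)=\dim A_{q,b}$.

\smallskip
\noindent{\em STEP 3: Identifying the image of $\kappa$.}

For $a\leq m$, the map $\kappa$ is the edge map of the Leray spectral sequence of $C_a\times C_l\to C_a$. Under \eqref{iso} it is therefore induced, up to a non-zero constant, by the morphism of sheaves on $C^n$
\begin{equation}\label{sheafmap}
\w^bQ_a\longrightarrow\rho^*\omega_{C_n},\qquad\zeta\longmapsto\iota_\zeta\det\quad(\zeta\in\w^bH).
\end{equation}
Here $Q_a$ is pulled back via the first $a$ coordinates. The morphism is determined by the formula, because the sections $\zeta$ generate $\w^bQ_a$. In particular,
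\begin{equation}\label{imagetau}
\kappa(\operatorname{Im}\tau)=P^q(a,l).
\end{equation}
For $a=q$, Lemma \ref{top} and Step 1 now give $\dim P^q(q,n-q)=\dim A_{q,b}$. By Lemma \ref{lefschetz}(iii), the space $P^q(a,l)$ has this dimension whenever $q\leq a\leq n-q=g-k$. Since it is contained in the image of $\kappa$, the statement follows from Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cohomology}]
Item (i) is clear for $b=0$. For $b\geq1$, Proposition \ref{induction} and \eqref{imagetau} show that $\tau$ is surjective and that its target has the dimension of $A_{q,b}$; this proves (i). The first part of (ii) follows from (i) and \eqref{tautrace}.

Let now $q+b=m+1$ and $q<a\leq m-1$, and set $n=g-b$. Proposition \ref{induction} applies to $a-1$ and the pairs $(q-1-i,b+i)$ with $1\leq i\leq q-1$. As in Step 1 of its proof, we deduce that
$$\kappa:H^q(C_{a-1},\w^bQ_{a-1})\longrightarrow Y^q(a-1,n-a+1)$$
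is injective. The morphisms \eqref{sheafmap} are compatible with the surjection $Q_{a-1}\to Q_a$. Hence, up to a non-zero constant, $\kappa\circ t$ is the composition of the above map with averaging over $\Sg_a\times\Sg_{n-a}$. Since $2a\leq2m-2\leq g-m-1\leq n$, the latter is injective by Lemma \ref{lefschetz}(ii). Thus $t$ is injective.
\end{proof}

\section{Syzygies of projected canonical curves}\label{quattro}

In this section $C$ and $W$ are as in Theorem \ref{general}, and we set
$$s=p+e+1=m-e.$$
Let $\Lambda\subset H$ be the annihilator of $W$. We choose a basis $\lambda_1,\dots,\lambda_e$ of $\Lambda$, and denote by $\Lambda_i$ the span of its first $i$ vectors. As $W$ is $(s-1)$-very ample, $\Lambda$ meets $\langle D\rangle$ trivially whenever $\deg D\leq s$. For $a\leq s$ we thus have vector bundles $Q_a^i=Q_a/(\Lambda_i\otimes\oo)$ on $C_a$, and exact sequences
\begin{equation}\label{koszul}
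0\to\w^bQ_a^{i+1}\xrightarrow{\ \lambda_{i+1}\wedge\ }\w^{b+1}Q_a^i\to\w^{b+1}Q_a^{i+1}\to0\qquad(0\leq i<e).
\end{equation}
The trace maps $t$ are defined for the bundles $\w^bQ^i_a$ as before, and they commute with the long exact sequences of \eqref{koszul}. Set $A^i=A/\Lambda_i''A$. Since $H^a(C_a,-)$ is right exact, Lemma \ref{top} gives
\begin{equation}\label{quotient}
A^i_{a,b}=H^a(C_a,\w^bQ_a^i)\qquad(a\leq s).
\end{equation}
We say that a homogeneous operator of square zero is exact in a given degree if its kernel and its image coincide in that degree.

\begin{prop}\label{exact}
The following hold:
\begin{itemize}
\item[(i)] $H^0(C,\w^bQ^e_1)=\w^bW^\vee$ for $b\leq s$;
\item[(ii)] for $0\leq i<e$, multiplication by $\lambda_{i+1}''$ is exact on $A^i$ in total degrees at most $s$.
\end{itemize}
\end{prop}
\begin{proof}
Fix $1\leq a\leq s$. We claim that, for $0\leq i\leq e$ and $q<a$, the map
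$$t:H^q(C_{a-1},\w^bQ^i_{a-1})\longrightarrow H^q(C_a,\w^bQ_a^i)$$
is injective if $q+b\leq m-i+1$, and bijective if $q+b\leq m-i$.

For $i=0$ this is Theorem \ref{cohomology}(ii), since $s\leq m-1$. To pass from $i$ to $i+1$ we use induction on $q$ and the following exact sequence, on $C_{a-1}$ and on $C_a$:
\begin{multline*}
H^{q-1}(\w^{b+1}Q^i)\to H^{q-1}(\w^{b+1}Q^{i+1})\to H^q(\w^bQ^{i+1})\\
\to H^q(\w^{b+1}Q^i)\to H^q(\w^{b+1}Q^{i+1}).
\end{multline*}
If $q+b\leq m-i$, then $t$ is surjective on the first term and injective on the second and the fourth. Hence it is injective on the third. If $q+b\leq m-i-1$, then $t$ is surjective on the second and the fourth term, and injective on the fifth by what we have just proved. Hence it is surjective on the third. This proves the claim, and (i) is its case $a=1$, $i=e$.

We now prove (ii) in a bidegree $(a,b)$ with $a+b\leq s$. The case $a=0$ is clear, because $A^i_{0,\bullet}=\w(H/\Lambda_i)$. For $a\geq1$, consider the commutative square
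$$\begin{array}{ccc}
H^{a-1}(C_{a-1},\w^{b+1}Q^i_{a-1})&\longrightarrow&H^{a-1}(C_{a-1},\w^{b+1}Q^{i+1}_{a-1})\\
\downarrow&&\downarrow\\
H^{a-1}(C_a,\w^{b+1}Q^i_a)&\longrightarrow&H^{a-1}(C_a,\w^{b+1}Q^{i+1}_a).
\end{array}$$
The top arrow is surjective since $\dim C_{a-1}=a-1$. The right arrow is surjective by the claim, since $a+b\leq m-i-1$. So the bottom arrow is surjective, too. By \eqref{koszul} and \eqref{quotient}, multiplication by $\lambda''_{i+1}$ then induces an injection $A^{i+1}_{a,b}\to A^i_{a,b+1}$, as required.
\end{proof}

We will transfer this exactness from $\Lambda''$ to $\Lambda'$ by means of the following elementary lemma.

\begin{lem}\label{zigzag}
Let $M=\bigoplus_{a,b\geq0}M_{a,b}$ carry anticommuting operators $d'$ and $d''$ of square zero and of bidegrees $(1,0)$ and $(0,1)$. Assume that $d'$ is exact in total degrees at most $s-1$, and that $d''$ is exact in total degrees at most $s$. Then $d'$ is exact on $M/d''M$ in total degrees at most $s-1$.
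\end{lem}
\begin{proof}
Let $x\in M_{a,b}$, with $a+b\leq s-1$, satisfy $d'x=d''y$ for some $y\in M_{a+1,b-1}$. We show by induction on $b$ that $x\in d'M+d''M$. If $b=0$, then $y=0$ and we are done. In general $d''d'y=0$, whence $d'y\in d''M$. By induction $y=d'u+d''u_1$ for some $u\in M_{a,b-1}$ and some $u_1$. Then $d'(x+d''u)=d''y-d''d'u=0$, and so $x+d''u\in d'M$.
\end{proof}

The next lemma is a standard application of the Bernstein--Gelfand--Gelfand complex, in the spirit of \cite{LaP}.

\begin{lem}\label{bgg}
Let $M=\bigoplus_{a\geq0}M_a$ be a finite-dimensional graded $\w\Lambda$-module on which every non-zero $\lambda\in\Lambda$ is exact in degrees at most $e-1$. Then $\Lambda\otimes M_0\to M_1$ is injective.
\end{lem}
\begin{proof}
We may assume $e\geq2$. On $\PP(\Lambda)=\PP^{e-1}$ the hypothesis gives an exact sequence of vector bundles
$$0\to M_0\otimes\oo(-e-1)\to M_1\otimes\oo(-e)\to M_2\otimes\oo(-e+1)\to\cdots\to M_e\otimes\oo(-1).$$
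The map in the statement is the one induced on $H^{e-1}$ by the first two terms. Let $Z_a$ be the image of the differential in $M_a\otimes\oo(a-e-1)$. The kernel of our map is a quotient of $H^{e-2}(Z_2)$. The terms with $2\leq a\leq e$ have no cohomology, and so
$$H^{e-2}(Z_2)=H^{e-3}(Z_3)=\cdots=H^0(Z_e)=0.\qedhere$$
\end{proof}

\begin{prop}\label{injective}
For $1\leq j\leq p+1$, the cup product
$$\Lambda\otimes\w^jW^\vee\longrightarrow H^1(C,\w^jQ_1^e)$$
is injective.
\end{prop}
\begin{proof}
Let $\lambda\in\Lambda$ be non-zero. By Proposition \ref{exact}(ii), applied to a basis whose first vector is $\lambda$, the operator $\lambda''$ is exact on $A$ in total degrees at most $s$. By the symmetry of $A$, the same holds for $\lambda'$.

We now apply Lemma \ref{zigzag} successively to $M=A^i$, $d'=\lambda'$ and $d''=\lambda''_{i+1}$ for $i=0,\dots,e-1$; the hypothesis on $d''$ holds by Proposition \ref{exact}(ii). We find that $\lambda'$ is exact on $A^e$ in total degrees at most $s-1=p+e$.

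Hence, for $j\leq p+1$, the module $\bigoplus_aA^e_{a,j}$ with the action of $\Lambda'$ satisfies the hypothesis of Lemma \ref{bgg}. By \eqref{quotient}, the resulting injection $\Lambda\otimes A^e_{0,j}\to A^e_{1,j}$ is the map in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Consider the graded $\Sym W$-module
$$R=\CC\oplus W\oplus\bigoplus_{k\geq2}H^0(C,\omega_C^k),$$
and its Koszul cohomology groups $K_{i,q}(R)=\operatorname{Tor}_i^{\Sym W}(R,\CC)_{i+q}$. We will show that $K_{i,q}(R)=0$ for $0\leq i\leq p$ and $q\geq2$. The case $i=0$ says that $R$ is the homogeneous coordinate ring of $C\subset\PP(W^\vee)$, and the remaining cases then say that $N_{2,p}$ holds.

Set $j=i+1\leq p+1$. Let $M_W$ be the kernel of the evaluation map $W\otimes\oo_C\to\omega_C$, so that $M_W^\vee=Q^e_1$. We use the exact sequences
\begin{equation}\label{kernel}
0\to\w^jM_W\otimes\omega_C^{q-1}\to\w^jW\otimes\omega_C^{q-1}\to\w^{j-1}M_W\otimes\omega_C^q\to0.
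\end{equation}
For $q\geq2$, the global sections of the last term are the Koszul cycles in $\w^iW\otimes R_q$.

\smallskip
\noindent{\em CASE A: $q\geq3$.}

Since $H^1(\omega_C^{q-1})=0$, sequence \eqref{kernel} and Serre duality give
$$K_{i,q}(R)^\vee=H^0(C,\w^jQ_1^e\otimes\omega_C^{2-q}).$$
Let $\sigma$ be a section of this bundle. Choose $j+1$ points of $C$ whose images $z_0,\dots,z_j\in W^\vee$ are linearly independent, and a non-zero section $f$ of $\omega_C^{q-2}$ vanishing at them. This is possible because $j+1\leq g-e$. By Proposition \ref{exact}(i), the section $f\sigma$ is an element $\zeta\in\w^jW^\vee$. Its vanishing at the chosen points means that $\zeta\wedge z_r=0$ for $r=0,\dots,j$. This forces $\zeta=0$, and hence $\sigma=0$.

\smallskip
\noindent{\em CASE B: $q=2$.}

The map $H^1(\w^jM_W\otimes\omega_C)\to\w^jW\otimes H^1(\omega_C)$ is bijective, being dual to the isomorphism of Proposition \ref{exact}(i). Thus \eqref{kernel} is exact on global sections:
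$$0\to H^0(\w^jM_W\otimes\omega_C)\to\w^jW\otimes V\to H^0(\w^{j-1}M_W\otimes\omega_C^2)\to0.$$
The group $K_{i,2}(R)$ is the quotient of the last term by the image of $\w^jW\otimes W$. It is therefore the cokernel of
$$H^0(\w^jM_W\otimes\omega_C)\longrightarrow\w^jW\otimes V/W.$$
The transpose of this map is the cup product in Proposition \ref{injective}. Hence $K_{i,2}(R)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $e=1$ we have $m=p+3$, and the hypotheses of Theorem \ref{main} are exactly \eqref{hyp}. By Lemma \ref{codim}, the canonical series is $(p+1)$-very ample. Hence the hyperplane $W\subset V$ defined by $v$ is $(p+1)$-very ample if $v\notin\Sigma_{p+2}$, and in this case $C_v$ satisfies $N_{2,p}$ by Theorem \ref{general}.

For the converse we use \cite[Thm. 1.1]{EGHP}: if a scheme satisfies $N_{2,p}$ and meets a linear space of dimension at most $p$ in a finite scheme, then this finite scheme is $2$-regular, and so is linearly independent. If $v\notin\Sigma_2$ lies in the span of a divisor $D$ of degree $p+2$, then the image of $D$ in $C_v$ has length $p+2$ and spans a linear space of dimension at most $p$. As $p<g-2$, this space meets $C_v$ in a finite scheme. Therefore $C_v$ does not satisfy $N_{2,p}$.

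For the last statement, apply the first implication with $p=\rk(v)-3$, and the second with $p=\rk(v)-2$. The second implication only requires $p<g-2$.
\end{proof}

\begin{rem}\label{bound}
Let $C$ be general of genus $g=2p+5\geq7$. Then $\Sigma_{p+2}$ has dimension at most $g-2$, so it does not contain a general point $v$. Since $C$ satisfies $N_2$, the curve $C_v$ is $k$-normal for all $k\geq2$ by \cite[Prop. 4.1]{AK}, and its coordinate ring is the module $R$ above. The Hilbert function of $R$ gives
$$\dim K_{p+1,1}(R)-\dim K_{p,2}(R)+\dim K_{p-1,3}(R)-\cdots=-\frac{2p+2}{2p+3}\binom{2p+3}{p+1}<0.$$
Hence $C_v$ does not satisfy $N_{2,p}$. The criterion of Theorem \ref{main} thus fails in genus $2p+5$.
\end{rem}

\end{document}
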